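\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\za}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\cph}{C_\varphi}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bclk}{\mathfrak S}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Clark measures of mappings between balls]
{Clark measures of mappings between balls and essential norms of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

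\subjclass[2020]{Primary 47B33; Secondary 32A35, 32A40, 46E22}

\keywords{Clark measure, composition operator, essential norm, Hardy space,
Drury--Arveson space, Schur--Agler class, angular derivative}

\begin{abstract}
Let $\ph: B_d\to B_n$ be a holomorphic mapping between complex unit balls, $1\le n\le\infty$.
We prove that the squared essential norm of the composition operator $\cph$ from the
Drury--Arveson space $H^2_n$ into $H^2(B_d)$ is the largest singular mass of a Clark measure of $\ph$.
The case $n=1$ is a theorem of Aleksandrov and Doubtsov.
For finite $n$ and for operators into any space of the standard scale, including $H^2_d$,
we obtain a two-sided estimate of the same type, and we show that equality can fail in $H^2_3$.
Finally, for every Schur--Agler self-map of $B_d$, $d\ge 2$, we compute the essential norm
of $\cph$ on $H^2(B_d)$ in terms of angular derivatives.
\end{abstract}

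\maketitle

\section{Introduction}\label{s_int}

We write $B_d$ and $S_d$ for the open unit ball and the unit sphere in $\mathbb C^d$,
and $\Sigma$ for the rotation invariant probability measure on $S_d$. Put $\Dbb=B_1$.
The dimension $d$ is always finite. The second dimension $n$ may be infinite in
Theorem~\ref{t_hardy} and in Section~\ref{s_hardy}; then $B_n$ is the ball of $\ell^2$.
Our reference for function theory in the ball is \cite{Ru}.

For $\ga>0$, let $\HH_\ga(B_d)$ be the Hilbert space with reproducing kernel
\[
k^\ga_w(z)=k^\ga(z,w)=(1-\ip zw)^{-\ga},
\]
and let $\|\cdot\|_\ga$ be its norm. Thus, $\HH_d(B_d)$ is the Hardy space $H^2(B_d)$, and
$\HH_1(B_n)$ is the Drury--Arveson space $H^2_n$. In particular, $H^2_1=H^2(\Dbb)$. In any dimension, put
\[
e_b(w)=\frac{\sqrt{1-|b|^2}}{1-\ip wb},\quad |b|<1.
\]
The power $e_b^\ga$ is a unit vector of $\HH_\ga$, and it tends weakly to zero as $|b|\to1$.

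\subsection{Clark measures of a mapping}
Let $\ph=(\ph_j):B_d\to B_n$ be holomorphic and let $|\al|\le 1$.
The \textsl{Clark measure} $\sigma_\al$ is the positive measure on $S_d$ whose invariant Poisson integral is
\[
P[\sigma_\al](z)=\Rl\frac{1+\ip{\ph(z)}\al}{1-\ip{\ph(z)}\al},\quad z\in B_d.
\]
Its singular part with respect to $\Sigma$ is denoted by $\sigma_\al^s$.
For $n=1$ and $|\al|=1$, these are the measures studied by Aleksandrov and Doubtsov \cite{AD}.

\subsection{Composition operators into the Hardy space}
Put $\cph f=f\circ\ph$, and let $\|\cdot\|_e$ denote the distance to the compact operators.
For $d=n=1$, Shapiro \cite{Sh} expressed $\|\cph\|_e$ on $H^2(\Dbb)$ through the Nevanlinna
counting function, and Cima and Matheson \cite{CM} showed that $\|\cph\|_e^2=\sup_\al\|\sigma_\al^s\|$.
By \cite[Theorem~1.2]{AD}, the latter formula holds for $\cph:H^2(\Dbb)\to H^2(B_d)$ and every $d$.
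Later, Calzi \cite{Ca} replaced $B_d$ by a bounded symmetric domain, and restrictions of $\cph$
to model and de Branges--Rovnyak spaces were considered in \cite{Do, DV}.
All these papers deal with scalar symbols and rely on counting functions.
Our first result allows symbols with any number of components.

\begin{theorem}\label{t_hardy}
Let $d\ge1$, $1\le n\le\infty$, and let $\ph:B_d\to B_n$ be an arbitrary holomorphic mapping.
Then $\cph:H^2_n\to H^2(B_d)$ is bounded, and
\[
\|\cph\|_e^2=\max_{\al\in S_n}\|\sigma_\al^s\|=\limsup_{|b|\to1}\|\cph e_b\|^2 .
\]
\end{theorem}

The choice of $H^2_n$ is forced. For $\beta<1$ and finite $n$, the space $\HH_\beta(B_n)$
embeds compactly in $H^2_n$, so every $\cph$ is compact on it.
For $\beta>1$, already the inclusion $\Dbb\subset B_n$ gives an unbounded operator into $H^2(\Dbb)$.
The case $n=\infty$ covers complete Pick spaces; see Remark~\ref{r_pick}.
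The second equality should be compared with the description of general Carleson measures
for $H^2_n$ in \cite{ARS}, which involves more than the one-box condition.

\subsection{Other target spaces}
It is natural to ask whether Theorem~\ref{t_hardy} holds for operators from $H^2_n$ into $H^2_d$.
We write $K\succeq0$ if the kernel $K$ is positive semidefinite.
Let $\Sch_\ga(d,n)$ be the set of holomorphic $\ph:B_d\to B_n$ such that
\[
K_\ph(z,w):=(1-\ip{\ph(z)}{\ph(w)})\,k^\ga(z,w)\succeq0 .
\]
The class $\Sch_d(d,n)$ consists of all holomorphic mappings, and $\Sch_1(d,n)$ is the Schur--Agler class.
Jury \cite{J07, J08} proved that Schur--Agler self-maps generate bounded composition operators on
the Drury--Arveson and Hardy spaces, and that all linear fractional self-maps belong to this class.

For a complex measure $\nu$ on $S_d$, put $\KK[\nu](z)=\int k^\ga(z,\za)\,d\nu(\za)$.

\begin{df}\label{d_sub}
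Let $\nu$ be a finite positive measure on $S_d$. We call $\nu$ \textsl{$\ga$-singular} if the conditions
$0\le\nu'\le\nu$ and $\KK[\nu']\in\HH_\ga$ imply $\nu'=0$.
Given $\psi\in\Sch_\ga(d,1)$, we call $\nu$ \textsl{subordinate to $\psi$} if
\begin{equation}\label{e_sub}
\int_{S_d}k^\ga(z,\za)k^\ga(\za,w)\,d\nu(\za)\preceq
\frac{1-\psi(z)\overline{\psi(w)}}{(1-\psi(z))(1-\overline{\psi(w)})}\,k^\ga(z,w).
\end{equation}
For $\ph\in\Sch_\ga(d,n)$, let $\bclk_\ga(\ph)$ be the supremum of the masses of the
$\ga$-singular measures subordinate to one of the functions $\ip\ph\al$, $\al\in S_n$.
\end{df}

The condition $\KK[\nu']\in\HH_\ga$ is the usual finiteness of energy; see \cite{CH}.
For $\ga=1$, the right-hand side of \eqref{e_sub} is the kernel behind Jury's Clark theory \cite{J14}.
For $\ga=d$, the Clark measure satisfies \eqref{e_sub} with equality \cite[Proposition~3.5]{AD},
and $\bclk_d(\ph)=\max_\al\|\sigma_\al^s\|$; see Remark~\ref{r_same}.

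\begin{theorem}\label{t_scale}
Let $\ga>0$, $n<\infty$ and $\ph\in\Sch_\ga(d,n)$. Then $\cph:H^2_n\to\HH_\ga(B_d)$ is bounded, and
\[
c\,\bclk_\ga(\ph)\le\sup_{\al\in S_n}\liminf_{r\to1-}\|\cph e_{r\al}\|_\ga^2
\le\|\cph\|_e^2\le\bclk_\ga(\ph),
\]
where $c>0$ depends only on $d$ and $\ga$.
In particular, $\cph$ is compact if and only if $\bclk_\ga(\ph)=0$.
\end{theorem}

The upper bound is attained by every symbol when $\ga=d$, and by the identity mapping when $\ga=1$.
However, neither equality of Theorem~\ref{t_hardy} extends to Drury--Arveson targets in general.

\begin{proposition}\label{p_example}
There is $\ph\in\Sch_1(3,1)$ such that $\cph:H^2(\Dbb)\to H^2_3$ satisfies
\[
\limsup_{|b|\to1}\|\cph e_b\|_1^2=\frac23,\qquad \|\cph\|_e^2=\frac\pi4,\qquad \bclk_1(\ph)=1 .
\]
\end{proposition}

We do not know the best constant $c$ in Theorem~\ref{t_scale}.

\subsection{Composition operators on the Hardy space of the ball}
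An exact formula reappears when both spaces are larger than the Drury--Arveson space. Put
\[
D(\za)=\liminf_{z\to\za}\frac{1-|\ph(z)|}{1-|z|},\quad \za\in S_d.
\]
If $D(\za)<\infty$, then, by the Julia--Carath\'eodory theorem \cite[Sect.~8.5]{Ru},
$D(\za)>0$, the radial limit $\ph(\za)\in S_n$ exists, and
\begin{equation}\label{e_JC}
\lim_{r\to1-}\frac{1-\ip{\ph(r\za)}{\ph(\za)}}{1-r}=D(\za).
\end{equation}
Let $E_\al=\{\za\in S_d: D(\za)<\infty,\ \ph(\za)=\al\}$.

\begin{theorem}\label{t_ang}
Let $d\ge2$, $n<\infty$, $\beta>1$ and $\ph\in\Sch_1(d,n)$.
Then $\cph:\HH_\beta(B_n)\to\HH_\beta(B_d)$ is bounded, and
\[
\|\cph\|_e^2=\max_{\al\in S_n}\sum_{\za\in E_\al}D(\za)^{-\beta}.
\]
\end{theorem}

For $n=\beta=d$, this is the essential norm on $H^2(B_d)$. No boundary regularity is assumed, and the
Schur--Agler condition cannot be replaced by boundedness of $\cph$; see Remark~\ref{r_SA}.
Sums of reciprocal angular derivatives go back to Cowen's work on $H^2(\Dbb)$ \cite{Co}.
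In the ball, angular derivatives were known to give lower bounds (see, for example, \cite{JO})
and, under an additional boundedness assumption, a compactness criterion on Bergman spaces \cite{Zh}.

\subsection*{Organization of the paper}
Theorem~\ref{t_hardy} is proved in Section~\ref{s_hardy}.
Section~\ref{s_loc} localizes the essential norm at one point of $S_n$.
This is applied in Section~\ref{s_scale}, which contains the proofs of Theorem~\ref{t_scale}
and Proposition~\ref{p_example}, and in Section~\ref{s_ang}, which is devoted to Theorem~\ref{t_ang}.

\section{Clark measures and operators into the Hardy space}\label{s_hardy}

\subsection{Boundedness}
Let $M_y$ denote multiplication by $y$. The condition $\ph\in\Sch_\ga(d,n)$ means that
$\Delta=I-\sum_jM_{\ph_j}M_{\ph_j}^*\ge0$ on $\HH_\ga$.
The space $\HH(\ph)$ with reproducing kernel $K_\ph$ is the range of $\Delta^{1/2}$.
The next lemma is a form of Jury's argument \cite{J07}.

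\begin{lemma}\label{l_prod}
Let $\ph\in\Sch_\ga(d,n)$. Then
\[
\|F\cdot(f\circ\ph)\|_\ga\le\|F\|_{\HH(\ph)}\|f\|_1,\quad F\in\HH(\ph),\ f\in H^2_n,
\]
and $\cph:H^2_n\to\HH_\ga(B_d)$ is bounded.
\end{lemma}
\begin{proof}
We have $k^\ga(z,w)=K_\ph(z,w)\,k^1(\ph(z),\ph(w))$. Hence, the inequality follows from
Aronszajn's theorems on restrictions and products of kernels \cite{Ar}.
To obtain boundedness, take $F=K_\ph(\cdot,0)=1-\ip\ph{\ph(0)}$ and replace $f$ by
$k^1_{\ph(0)}f$; the function $k^1_{\ph(0)}$ is a multiplier of $H^2_n$.
\end{proof}

\subsection{Approximation of the singular mass}
For $|t|\le1$ and $0<r<1$, put
\[
p_r(t)=\frac1{1-rt}+\frac{r\overline t}{1-r\overline t}=\frac{1-r^2|t|^2}{|1-rt|^2},
\qquad a_r(t)=\frac{r^2(1-|t|^2)}{|1-rt|^2}.
\]
Then $a_r(t)$ increases with $r$, and
\begin{equation}\label{e_split}
p_r(t)-a_r(t)=\frac{1-r^2}{|1-rt|^2}>0 .
\end{equation}
This splitting gives the lower bound in \cite{CM} and \cite[Lemma~6.3]{AD}.
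We use it for the upper bound as well.

For almost every $\za\in S_d$, all components of $\ph$ have radial limits.
So $\ph$ has a weak radial limit $\ph(\za)\in\overline{B_n}$ almost everywhere. Define
\[
s_r(b)=\|\sigma_b\|-\int_{S_d}a_r(\ip{\ph(\za)}b)\,d\Sigma(\za),\quad |b|\le1 .
\]

\begin{lemma}\label{l_dini}
As $r\to1-$, $s_r(b)$ decreases to $\|\sigma_b^s\|$, and
$\max_{|b|\le1}s_r(b)$ decreases to $\max_{\al\in S_n}\|\sigma_\al^s\|$. Both maxima are attained.
\end{lemma}
\begin{proof}
The density of the absolutely continuous part of $\sigma_b$ is $(1-|t|^2)/|1-t|^2$, where
$t=\ip{\ph(\za)}b\ne1$ almost everywhere. So monotone convergence gives the first assertion.

The closed ball is compact and metrizable in the weak topology, and $s_r$ is weakly continuous
by dominated convergence. Let $L=\lim_r\max s_r$. The sets $\{s_r\ge L\}$ are non-empty, compact and nested.
A common point $b$ satisfies $\|\sigma_b^s\|\ge L$, while $\|\sigma_{b'}^s\|\le L$ for all $b'$.
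Finally, $\sigma_b^s=0$ when $|b|<1$.
\end{proof}

\subsection{The essential norm}
We compare $\cph\cph^*$ with an integral operator having a positive kernel.
Passing to the real part of the Drury--Arveson kernel is a device from \cite{ARS};
in the disk, composition operators were treated as positive integral operators by Sarason \cite{Sa}.

\begin{proof}[Proof of Theorem~\ref{t_hardy}]
The operator is bounded by Lemma~\ref{l_prod}.
For $\al\in S_n$, identity \eqref{e_split}, the mean value property and Lemma~\ref{l_dini} give
\[
\|\cph e_{r\al}\|^2=p_r(\ip{\ph(0)}\al)-\int_{S_d}a_r(\ip\ph\al)\,d\Sigma\to\|\sigma_\al^s\|
\quad\text{as }r\to1-.
\]
Therefore, $\max_\al\|\sigma^s_\al\|\le\limsup_{|b|\to1}\|\cph e_b\|^2\le\|\cph\|_e^2$.

For the reverse estimate, let $0<r<\rho<1$ and put $A_\rho f=f(\sqrt\rho\,\ph)$.
Dilations of $H^2_n$ are self-adjoint and converge strongly to the identity,
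so $A_\rho^*\to\cph^*$ strongly as $\rho\to1-$. Pairing with reproducing kernels shows that
\[
A_\rho^*g=\int_{S_d}g(\xi)\,k^1_{\sqrt\rho\,\ph(\xi)}\,d\Sigma(\xi),\quad g\in H^2(B_d).
\]
Write $t=t(\za,\xi)=\ip{\ph(\za)}{\ph(\xi)}$ and assume that $g(0)=0$.
As a function of $\xi$, the quotient $\rho\overline t/(1-\rho\overline t)$ belongs to $H^\infty$.
Hence, its product with $g(\xi)$ has zero integral, and
\[
\|A_\rho^*g\|^2=\iint\frac{g(\xi)\overline{g(\za)}}{1-\rho t}\,d\Sigma(\xi)\,d\Sigma(\za)
=\iint p_\rho(t)\,g(\xi)\overline{g(\za)}\,d\Sigma(\xi)\,d\Sigma(\za).
\]
The kernel $p_\rho(t)-a_r(t)$ is symmetric in $\za$ and $\xi$. It is positive, since $a_r\le a_\rho<p_\rho$.
For fixed $\xi$ and $b=\ph(\xi)$, its integral with respect to $\za$ is
\[
p_\rho(\ip{\ph(0)}b)-\int_{S_d}a_r(\ip\ph b)\,d\Sigma .
\]
Since $|\ph(0)|<1$, this tends to $s_r(b)$ as $\rho\to1-$, uniformly for $|b|\le1$.
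We apply the Schur test and let $\rho\to1-$. The result is
\[
\|\cph^*g\|^2\le\|g\|^2\max_{|b|\le1}s_r(b)+\ip{G_rg}g,
\]
where $G_r$ is the integral operator on $L^2(\Sigma)$ with kernel $a_r(t)$.
This kernel is bounded, so $G_r$ is compact. The condition $g(0)=0$ has codimension one.
Hence, $\|\cph\|_e^2=\|\cph^*\|_e^2\le\max s_r$ for every $r$, and Lemma~\ref{l_dini} completes the proof.
\end{proof}

\begin{rem}\label{r_pick}
Let $X$ be a Hilbert space of holomorphic functions on a domain $\Omega$ with a normalized complete Pick kernel.
By \cite{AM}, the kernel has the form $k^1(b(x),b(y))$ with a holomorphic $b:\Omega\to B_\infty$.
The map $f\mapsto f\circ b$ is a coisometry from $H^2_\infty$ onto $X$.
So, for every holomorphic $\phi:B_d\to\Omega$, the essential norm of $C_\phi:X\to H^2(B_d)$
is given by Theorem~\ref{t_hardy} with $\ph=b\circ\phi$.
\end{rem}

\section{Localization of essential norms}\label{s_loc}

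From now on, $n$ is finite. If $f=\sum f_{[k]}$ is the homogeneous expansion, then
\begin{equation}\label{e_norm}
\|f\|_\ga^2=\sum_{k\ge0}\frac{k!}{\ga(\ga+1)\cdots(\ga+k-1)}\,\|f_{[k]}\|_1^2 .
\end{equation}
Let $Rf=\sum kf_{[k]}$ and $T_Nf=\sum_{k\ge N}f_{[k]}$.

\subsection{Weakly null sequences}
We use Calkin's representation \cite{Ck}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.
Give the weakly null sequences in $\HH_\ga$ the inner product $\lim_{\mathcal U}\ip{f_m}{g_m}$,
factor out the null vectors and complete. Call the resulting space $\wh\HH_\ga$.
A bounded operator $A$ between spaces of the scale acts termwise and induces an operator $\wh A$.
This correspondence respects products and adjoints, and it sends compact operators to zero.
Choosing almost extremal unit vectors for $A$ in the ranges of the projections $T_N$, we see that
\begin{equation}\label{e_ess}
\|\wh A\|=\|A\|_e=\lim_{N\to\infty}\|AT_N\|,
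\end{equation}
and that $\wh A$ attains its norm at the class of a sequence.

On $\HH_\ga(B_d)$, the operators $Z_j=M_{z_j}$ satisfy $Z_j^*=(R+\ga)^{-1}\partial_j$.
It follows that $I-\sum Z_jZ_j^*$ and all commutators $Z_i^*Z_j-Z_jZ_i^*$ are compact.
Thus, $(\wh Z_j)$ is a commuting normal tuple with spectrum in $S_d$.
Every $x\in\wh\HH_\ga$ has a scalar spectral measure $\nu_x$ on $S_d$, of mass $\|x\|^2$.
We identify the smallest reducing subspace containing $x$ with $L^2(\nu_x)$, so that $\wh M_px$ corresponds to $p$.
Here $p$ may be a polynomial or a real power of $1-\ip\cdot a$, $|a|<1$, since the Taylor series of such a power
converges in the multiplier norm. The same applies on $B_n$, where we write $W_j=M_{w_j}$.

\subsection{Sequences concentrated at a point}

\begin{df}
Let $\al\in S_n$. We say that $(f_m)\subset\HH_\beta(B_n)$ is an \textsl{$\al$-sequence} if
$\limsup\|f_m\|_\beta\le1$ and $\|(w_j-\al_j)f_m\|_\beta\to0$ for all $j$.
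Such a sequence tends to zero pointwise, hence weakly.
If $\cph:\HH_\beta(B_n)\to\HH_\ga(B_d)$ is bounded, then the spectral measure of the class of
$(f_m\circ\ph)$ is called the \textsl{measure generated by $(f_m)$}.
\end{df}

The following selection procedure will be used twice. Suppose that $x_m\in\wh\HH_\beta$ are classes of sequences,
$\|x_m\|\le1$, and $(\wh W_j-\al_j)x_m\to0$ for all $j$.
Given a bounded operator $A$, we take a suitable term from the sequence representing each $x_m$.
This yields an $\al$-sequence $(f_m)$ with $\|Af_m\|-\|\wh Ax_m\|\to0$.

Put $\ell_\al(w)=(1+\ip w\al)/2$. Note that $|\ell_\al|<1$ on $S_n\setminus\{\al\}$.

\begin{lemma}\label{l_loc}
Let $\ph\in\Sch_\ga(d,n)$, and let $A=\cph:\HH_\beta(B_n)\to\HH_\ga(B_d)$ be bounded.
Then, for some $\al\in S_n$, there is an $\al$-sequence which generates a measure of mass $\|A\|_e^2$.
\end{lemma}
\begin{proof}
Let $\lambda=\|A\|_e^2$ and $Y=\ker(\lambda-\wh A^*\wh A)$.
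We have $AW_j=M_{\ph_j}A$ and $\sum\wh W_j\wh W_j^*=I$. So, for $x\in Y$,
\begin{align*}
\lambda\|x\|^2=\Big\|\sum_j\wh M_{\ph_j}\wh A\wh W_j^*x\Big\|^2
&\le\sum_j\|\wh A\wh W_j^*x\|^2\\
&\le\lambda\sum_j\|\wh W_j^*x\|^2=\lambda\|x\|^2 .
\end{align*}
Equality holds throughout; thus, $\wh W_j^*Y\subset Y$ for all $j$.

Take a non-zero $x\in Y$ represented by a sequence, and take $\al$ in the support of $\nu_x$.
Let $x_m\in Y$ be the normalization of $(\wh M_{\ell_\al}^*)^mx$.
Its spectral measure is the normalization of $|\ell_\al|^{2m}\nu_x$, and these measures converge weak-$*$ to $\delta_\al$.
Hence, $(\wh W_j-\al_j)x_m\to0$, while $\|\wh Ax_m\|^2=\lambda$. Now apply the selection procedure.
\end{proof}

\begin{lemma}\label{l_locnorm}
Let $A:\HH_\beta(B_n)\to\HH_\ga(B_d)$ be bounded and let $\al\in S_n$.
The supremum of $\lim_{\mathcal U}\|Af_m\|$ over all $\al$-sequences equals
$\lim_{m\to\infty}\|AM_{\ell_\al}^m\|_e$.
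\end{lemma}
\begin{proof}
The limit exists because $\|\wh M_{\ell_\al}\|\le1$.
The class of an $\al$-sequence is fixed by $\wh M_{\ell_\al}$, so the supremum does not exceed the limit.
Conversely, let $\wh A\wh M_{\ell_\al}^m$ attain its norm at a unit vector $y_m$ represented by a sequence.
Since $(w_j-\al_j)\ell_\al^m\to0$ uniformly on $S_n$, the selection procedure applies to $x_m=\wh M_{\ell_\al}^my_m$.
\end{proof}

\section{Singular measures and operators into $\HH_\ga$}\label{s_scale}

In this section, $\ph\in\Sch_\ga(d,n)$, $\al\in S_n$ and $\psi=\ip\ph\al$.
We have $K_\ph\preceq K_\psi$. Thus, $M_\psi$ is a contraction on $\HH_\ga$, and $\HH(\ph)$ is contractively contained in $\HH(\psi)$.
By the inclusion theorem for reproducing kernels \cite{Ar}, condition \eqref{e_sub} is equivalent to
\begin{equation}\label{e_sub2}
\|(1-\psi)\KK[q\nu]\|_{\HH(\psi)}\le\|q\|_{L^2(\nu)},\quad q\in L^2(\nu).
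\end{equation}
The subscript $r$ now denotes dilation: $h_r(z)=h(rz)$. If $h=\KK[q\nu]$, then
\begin{equation}\label{e_pair}
\ip F{h_r}_\ga=\int_{S_d}F(r\za)\overline{q(\za)}\,d\nu(\za),\quad F\in\HH_\ga,\ 0<r<1 .
\end{equation}

\subsection{The upper estimate}

\begin{proposition}\label{p_upper}
Let $(f_m)$ be an $\al$-sequence in $H^2_n$.
Then the measure $\nu$ generated by it is subordinate to $\psi$ and $\ga$-singular.
\end{proposition}
\begin{proof}
For $F\in\HH(\ph)$, the sequence $(F\cdot(f_m\circ\ph))$ is bounded by Lemma~\ref{l_prod}, and it tends to zero pointwise.
Let $VF\in\wh\HH_\ga$ be its class. By the same lemma, $V$ is a contraction and
\begin{equation}\label{e_eigen}
\wh M_{\ph_j}V=\al_jV\quad\text{for all }j;\qquad\text{hence,}\quad \wh M_\psi V=V .
\end{equation}
Let $g$ be the class of $(f_m\circ\ph)$. For $a\in B_d$, we have
\[
VK_\ph(\cdot,a)=(1-\overline{\psi(a)})\,\wh M_{k^\ga_a}\,g .
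\]
So $V$ takes its values in $L^2(\nu)\subset\wh\HH_\ga$, and $V^*q=(1-\psi)\KK[q\nu]$ for $q\in L^2(\nu)$.
This proves \eqref{e_sub2}.

Now suppose that $0\le q\le1$ and $h=\KK[q\nu]\in\HH_\ga$. By \eqref{e_pair},
\[
(M_{\ph_j}^*h)(a)=\lim_{r\to1-}\ip{h_r}{\ph_jk_a^\ga}_\ga
=\lim_{r\to1-}\int_{S_d}k^\ga(a,r\za)\overline{\ph_j(r\za)}\,q(\za)\,d\nu(\za).
\]
Therefore, $M_{\ph_j}^*h=\KK[q_j\nu]$, where $q_j$ is a weak cluster point of the bounded functions
$\overline{\ph_j(r\,\cdot)}\,q$ in $L^2(\nu)$.
The function $F=\Delta h=h-\sum\ph_jM_{\ph_j}^*h$ belongs to $\HH(\ph)$, and
\[
(1-\psi)F=V^*q-\sum_j\ph_jV^*q_j .
\]
Multiply this identity by $f_m\circ\ph$ and pass to classes. By \eqref{e_eigen}, we obtain
\[
0=VV^*\Big(q-\sum_j\al_jq_j\Big).
\]
Hence, $V^*(q-\sum\al_jq_j)=0$, that is, $h=\sum\al_jM^*_{\ph_j}h=M_\psi^*h$.
A contraction and its adjoint have the same fixed vectors, so $\psi h=h$.
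Since $|\psi|<1$, we conclude that $h=0$. Thus, $\int q\,d\nu=h(0)=0$.
\end{proof}

\subsection{The lower estimate}
In this subsection, $C$ denotes constants depending only on $d$ and $\ga$. By \eqref{e_norm},
\begin{equation}\label{e_shift}
\ga(\ga+1)\ip fh_\ga=\ip{(R+\ga+1)f}{(R+\ga)h}_{\ga+2}.
\end{equation}
The next lemma moves a multiplier from one side of the inner product to the other.

\begin{lemma}\label{l_leib}
There is an integer $N=N(d,\ga)\ge1$ with the following property.
If $y,f,h,\Phi$ are holomorphic near $\overline{B_d}$ and $y$ is a contractive multiplier of $\HH_\ga$, then
\begin{align}
|\ip{y^Nf}h_\ga|&\le C\|f\|_\ga\|yh\|_\ga,\label{e_L1}\\
|\ip{y^{N-1}\Phi}{(R+\ga)h}_{\ga+2}|&\le C\|\Phi\|_{\ga+2}\|yh\|_\ga.\label{e_L2}
\end{align}
\end{lemma}
\begin{proof}
For $\ga\ge d$, the norm of $\HH_\ga$ is an $L^2$-norm, so \eqref{e_L1} holds with $N=C=1$.
By downward induction, it suffices to derive both estimates for $\ga$ from \eqref{e_L1} for $\ga+2$.
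Let $N'$ be the exponent for $\ga+2$, and put $N=2N'+1$.

By the Schur product theorem, $y$ is a contractive multiplier of $\HH_{\ga+2}$.
By \eqref{e_norm}, the identity and $R$ act boundedly from $\HH_\ga$ to $\HH_{\ga+2}$.
Since $fRy=R(yf)-yRf$, we have $\|fRy\|_{\ga+2}\le C\|f\|_\ga$. Thus, the function
\[
y^2(R+\ga)h=y\,(R+\ga)(yh)-yh\,Ry
\]
has norm at most $C\|yh\|_\ga$ in $\HH_{\ga+2}$.
The inductive hypothesis, applied to the multiplier $y^2$, gives \eqref{e_L2}.
Next, $(R+\ga+1)(y^Nf)=y^{N-1}\Phi$, where $\Phi=y(R+\ga+1)f+NfRy$ satisfies $\|\Phi\|_{\ga+2}\le C\|f\|_\ga$.
So \eqref{e_shift} and \eqref{e_L2} imply \eqref{e_L1}.
\end{proof}

\begin{proposition}\label{p_lower}
If $\nu$ is $\ga$-singular and subordinate to $\psi$, then
\[
\|\nu\|\le C\liminf_{\rho\to1-}\|\cph e_{\rho\al}\|_\ga^2 .
\]
\end{proposition}
\begin{proof}
Fix $\rho\in(0,1)$ and put
\[
y=\frac{\rho(1-\psi)}{1-\rho\psi},\qquad\text{so that}\quad
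1-y=\frac{1-\rho}{\sqrt{1-\rho^2}}\,\cph e_{\rho\al}.
\]
Since $|\rho(1-t)|\le|1-\rho t|$ for $t\in\Dbb$, von Neumann's inequality shows that $y$ is a contractive multiplier of $\HH_\ga$.
So is $y_r$, being an average of rotations of $y$.
By \eqref{e_sub2} and Lemma~\ref{l_prod} for $\psi$,
\begin{equation}\label{e_yh}
\|y\,\KK[q\nu]\|_\ga\le(1-\rho^2)^{-1/2}\|q\|_{L^2(\nu)}.
\end{equation}

First, we show that $y_r^N\to0$ weakly in $L^2(\nu)$ as $r\to1-$.
Let $v$ be a weak cluster point; then $|v|\le1$. Put $h=\KK[v\nu]$.
Given a polynomial $f$, apply \eqref{e_L1} to $y_r$, $f_r$ and $h_r$. By \eqref{e_pair} and \eqref{e_yh},
\[
\Big|\int_{S_d}(y^Nf)(r^2\za)\overline{v(\za)}\,d\nu(\za)\Big|
\le C(1-\rho^2)^{-1/2}\|v\|_{L^2(\nu)}\|f\|_\ga .
\]
In the limit, we find that the functional $f\mapsto\int f|v|^2d\nu$ is bounded on $\HH_\ga$.
This means that $\KK[|v|^2\nu]\in\HH_\ga$. Since $\nu$ is $\ga$-singular, $v=0$.

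Second, let $h=\KK[\nu]$, $F=1-y^N$ and
\[
G(z)=F(z)-(\ga+1)\int_0^1F(sz)s^\ga\,ds .
\]
Then $(R+\ga+1)G_r=RF_r=y_r^{N-1}\Phi$ with $\Phi=NR(1-y_r)$.
Combining \eqref{e_pair}, \eqref{e_shift}, \eqref{e_L2} and \eqref{e_yh}, we obtain
\[
\Big|\int_{S_d}G(r^2\za)\,d\nu(\za)\Big|\le C\|1-y\|_\ga\|yh\|_\ga
\le C\|\nu\|^{1/2}\|\cph e_{\rho\al}\|_\ga .
\]
By the first step, as $r\to1-$, the integral on the left tends to
\[
\|\nu\|-(\ga+1)\int_{S_d}\int_0^1F(s\za)s^\ga\,ds\,d\nu(\za).
\]
Finally, $|F|\le2$, and $F\to0$ pointwise in $B_d$ as $\rho\to1-$.
So the double integral tends to zero, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_scale}]
Boundedness is part of Lemma~\ref{l_prod}. The first inequality is Proposition~\ref{p_lower}.
The second one holds because $e_{r\al}\to0$ weakly.
The third one follows from Lemma~\ref{l_loc} and Proposition~\ref{p_upper}.
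\end{proof}

\begin{rem}\label{r_same}
Let $\ga=d$. On the diagonal, \eqref{e_sub} reads $P[\nu]\le P[\sigma_\al]$, so $\nu\le\sigma_\al$.
A $d$-singular measure is singular with respect to $\Sigma$, since Cauchy integrals of bounded functions belong to $H^2(B_d)$.
Hence, $\bclk_d(\ph)\le\max_\al\|\sigma_\al^s\|$. Theorems~\ref{t_hardy} and \ref{t_scale} give the opposite inequality.
\end{rem}

\subsection{An example}
We use an invariant measure on a real submanifold of the sphere, in the spirit of \cite{Ha}.

\begin{proof}[Proof of Proposition~\ref{p_example}]
Let $\mu$ be the normalized area measure on $S_3\cap\mathbb R^3$, and let $u=z_1^2+z_2^2+z_3^2$.
The odd moments of $\ip zx$ with respect to $\mu$ vanish, and $\int\ip zx^{2k}d\mu(x)=u^k/(2k+1)$.
Pairing this identity with $u^k$ gives $\|u^k\|_1^2=2k+1$. With $\ga=1$, put
\[
h=\KK[\mu]=\sum_{k\ge0}\frac{u^k}{2k+1}=\int_0^1\frac{ds}{1-s^2u},\qquad \ph=1-\frac1h .
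\]
We have $\Rl h>1/2$, hence $|\ph|<1$, whenever $|u|\le1$ and $u\ne1$.

For $\psi=\ph$, the right-hand side of \eqref{e_sub} is $(h(z)+\overline{h(w)}-1)k^1(z,w)$.
It exceeds the left-hand side for $\nu=\mu$ by
\[
\int\frac{\ip zw-\ip zx\ip xw}{1-\ip zw}\,k^1(z,x)k^1(x,w)\,d\mu(x)\succeq0 .
\]
So $\ph\in\Sch_1(3,1)$, and $\mu$ is subordinate to $\ph$.
If $0\le\nu'\le\mu$ and $\KK[\nu']\in H^2_3$, then averaging over $SO(3)$ gives $\|\nu'\|h\in H^2_3$.
But $\|h\|_1^2=\sum(2k+1)^{-1}=\infty$. Thus, $\mu$ is $1$-singular.
Since $\ph(0)=0$, condition \eqref{e_sub} at $z=w=0$ bounds all masses in question by $1$. Hence, $\bclk_1(\ph)=1$.

Next, we claim that every weakly null sequence $(f_m)$ in $H^2(\Dbb)$ satisfies
\begin{equation}\label{e_form}
\|\cph f_m\|_1^2=\mathcal E(f_m)+o(1),\qquad \mathcal E(f):=\int_0^1|f'(x)|^2(1-x)^2dx .
\end{equation}
Indeed, for a function $F$ of one variable,
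\[
\|F(u)\|_1^2=\|F\|_{H^2(\Dbb)}^2+\frac2\pi\int_\Dbb|F'|^2dA,
\]
where $A$ is the area measure. The first term tends to zero when $F(u)\to0$ weakly in $H^2_3$.
The substitution $u=\tanh^2\tau$ maps the half-strip $\Pi=\{\Rl\tau>0,\ |\operatorname{Im}\tau|<\pi/4\}$
conformally onto $\Dbb\setminus(-1,0]$, and it turns $\ph$ into $\omega(\tau)=1-\tau^{-1}\tanh\tau$. So
\[
\|\cph f_m\|_1^2=\frac2\pi\int_\Pi|(f_m\circ\omega)'|^2dA+o(1).
\]
Put $t=\Rl\tau$. We have $|\omega|<1$ on $\overline\Pi$. Also, $\omega=1-t^{-1}+O(t^{-2})$ and $\omega'=t^{-2}+O(t^{-3})$ as $t\to\infty$.
Since $|f_m^{(j)}(w)|\le C(1-|w|)^{-j-1/2}$ for $j=1,2$, the difference
\[
(f_m\circ\omega)'(\tau)-\chi_{\{t>1\}}\,t^{-2}f_m'(1-t^{-1})
\]
is $O((1+t)^{-3/2})$ uniformly in $m$. It tends to zero pointwise, hence in $L^2(\Pi)$.
The substitution $x=1-t^{-1}$ now gives \eqref{e_form}.

Direct integration shows that $\mathcal E(e_b)\le\mathcal E(e_{|b|})=|b|^2(1+|b|)/3$. This gives the value $2/3$.
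In the monomial basis, the non-zero entries of $\mathcal E$ are
\[
c_{jk}=\frac{2jk}{(j+k)^3-(j+k)},\quad j,k\ge1,
\]
and comparison with Riemann sums yields
\[
\lim_{j\to\infty}\sum_{k\ge1}c_{jk}\sqrt{j/k}=\int_0^\infty\frac{2\sqrt s}{(1+s)^3}\,ds=\frac\pi4 .
\]
The Schur test on the indices $j,k\ge N$, with $N\to\infty$, gives $\|\cph\|_e^2\le\pi/4$.
Conversely, the normalizations of $f_\varepsilon=\sum_{k\ge1}k^{-1/2-\varepsilon}w^k$ tend weakly to zero as $\varepsilon\to0+$.
Keeping only the entries with $1/L\le k/j\le L$, we obtain
\[
\liminf_{\varepsilon\to0+}\frac{\mathcal E(f_\varepsilon)}{\|f_\varepsilon\|^2}\ge\int_{1/L}^L\frac{2\sqrt s}{(1+s)^3}\,ds
\]
for every $L>1$. Therefore, $\|\cph\|_e^2=\pi/4$.
\end{proof}

\section{Essential norms and angular derivatives}\label{s_ang}

Throughout this section, $\ph\in\Sch_1(d,n)$. By the Schur product theorem, $\ph\in\Sch_\beta(d,n)$ for all $\beta\ge1$.
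We consider $\cph:\HH_\beta(B_n)\to\HH_\beta(B_d)$, and constants may depend on $\ph$ and $\beta$.

\subsection{An invariant norm estimate}
For integer $\beta$, the following lemma is essentially in \cite{J07}. We give a proof for all $\beta\ge1$.

\begin{lemma}\label{l_inv}
Let $\beta\ge1$, $a\in B_d$ and $b=\ph(a)$. Then
\[
\|e_a^\beta\cdot\cph(f/e_b^\beta)\|_\beta\le\|f\|_\beta,\quad f\in\HH_\beta(B_n).
\]
In particular, $\cph$ is bounded.
\end{lemma}
\begin{proof}
For $\beta=1$, apply Lemma~\ref{l_prod} to the unit vector
\[
F=K_\ph(\cdot,a)/K_\ph(a,a)^{1/2}=e_a/(e_b\circ\ph).
\]
Let $\theta_a$ be the involutive automorphism of the ball which exchanges $0$ and $a$.
The operator $U_af=e_a^\beta\cdot(f\circ\theta_a)$ is unitary on $\HH_\beta$, and $e_a\circ\theta_a=1/e_a$.
The operator in the lemma equals $U_aC_\phi U_b$, where $\phi=\theta_b\circ\ph\circ\theta_a$.
Thus, $C_\phi$ is a contraction for $\beta=1$.
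Since $\phi(0)=0$, the terms of $f\circ\phi$ of degree at most $N$ depend only on the terms of $f$ of degree at most $N$. Hence,
\[
\sum_{k\le N}\|(f\circ\phi)_{[k]}\|_1^2\le\sum_{k\le N}\|f_{[k]}\|_1^2\quad\text{for all }N .
\]
For $\beta>1$, the weights in \eqref{e_norm} decrease. So summation by parts shows that $C_\phi$ is a contraction for $\beta$ as well.
Finally, take $a=0$ and recall that $e_b^\beta$ is a multiplier.
\end{proof}

\subsection{Generated measures are atomic}
Fix $\al\in S_n$, and put $\psi=\ip\ph\al$ and
\[
\tau_\beta=\sum_{\za\in E_\al}D(\za)^{-\beta}\delta_\za .
\]

\begin{lemma}\label{l_anglow}
If $\beta\ge1$, then $\|\tau_\beta\|\le\|\cph\|_e^2$.
\end{lemma}
\begin{proof}
Let $\za_1,\dots,\za_N$ be distinct points of $E_\al$.
For small $t>0$, put $b=(1-t)\al$ and $a_j=(1-t/D(\za_j))\za_j$.
By \eqref{e_JC}, $1-\ip{\ph(a_j)}b=2t+o(t)$. So, as $t\to0+$,
\[
\ip{\cph e_b^\beta}{e_{a_j}^\beta}_\beta
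=\frac{(1-|b|^2)^{\beta/2}(1-|a_j|^2)^{\beta/2}}{(1-\ip{\ph(a_j)}b)^\beta}\to D(\za_j)^{-\beta/2}.
\]
The Gram matrix of the vectors $e_{a_j}^\beta$ tends to the identity matrix. Therefore,
$\liminf\|\cph e_b^\beta\|_\beta^2\ge\sum_jD(\za_j)^{-\beta}$, and $e_b^\beta\to0$ weakly.
\end{proof}

The treatment of large $\beta$ in the next proof resembles the concentration lemma of Lions \cite{Li}.

\begin{proposition}\label{p_atom}
Let $\beta>1$, and let $\nu$ be generated by an $\al$-sequence in $\HH_\beta(B_n)$. Then $\nu\le\tau_\beta$.
\end{proposition}
\begin{proof}
Applying Lemma~\ref{l_inv} to the terms of the sequence and passing to classes, we obtain
\begin{equation}\label{e_maj}
\int_{S_d}\Big(\frac{1-|a|^2}{|1-\ip\za a|^2}\Big)^\beta d\nu(\za)\le v(a)^\beta,
\qquad v(a):=\frac{1-|\ph(a)|^2}{|1-\psi(a)|^2},
\end{equation}
for all $a\in B_d$. Note that $v\le2/|1-\psi|$ and $v\le(1+|\ph|)/(1-|\ph|)$.

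\textit{Step 1: the atoms.}
Suppose that $\nu(\{\za\})=\kappa^\beta$ with $\kappa>0$. By \eqref{e_maj}, $v(r\za)\ge\kappa(1+r)/(1-r)$.
The two bounds for $v$ show that $\ph(r\za)\to\al$ and $D(\za)\le1/\kappa$.
Thus, $\nu(\{\za\})\le\tau_\beta(\{\za\})$. It remains to prove that the non-atomic part $\nu_c$ of $\nu$ vanishes.

\textit{Step 2: $\beta>2d$.}
Let $\xi\in S_d$, $0<\delta<1$ and $r=1-\delta$.
The Schwarz--Pick lemma gives $\delta\le C(1-|\psi(r\xi)|)$, so $v(r\xi)\le C/|1-r\psi(r\xi)|$.
By Lemma~\ref{l_inv}, $\cph$ is bounded from $\HH_d(B_n)$ into $H^2(B_d)$. Hence,
\[
\int_{S_d}v(r\xi)^{2d}\,d\Sigma(\xi)\le C\|\cph k^d_{r\al}\|_d^2\le C\delta^{-d}.
\]
Let $Q(\xi,\delta)=\{\za\in S_d:|1-\ip\za\xi|<\delta\}$; its $\Sigma$-measure is comparable to $\delta^d$.
By \eqref{e_maj}, $\nu(Q(\xi,\delta))\le(4\delta v(r\xi))^\beta$. With $\eta=2d/\beta<1$, we get
\[
\int_{S_d}\nu(Q(\xi,\delta))^\eta\,d\Sigma(\xi)\le C\delta^d .
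\]
Therefore, by Fubini's theorem,
\[
\|\nu_c\|\le C\delta^{-d}\int_{S_d}\nu_c(Q(\xi,\delta))\,d\Sigma(\xi)\le C\sup_\xi\nu_c(Q(\xi,\delta))^{1-\eta}.
\]
The right-hand side tends to zero with $\delta$, because $\nu_c$ has no atoms.

\textit{Step 3: $1<\beta\le2d$.}
Put $\beta'=2d+1$ and write $\beta=(1-\vartheta)+\vartheta\beta'$, where $0<\vartheta<1$.
For a polynomial $p$ and $s\ge1$, let $\Lambda_s(p)$ be the supremum of $\int|p|^2d\nu'$ over the measures $\nu'$
generated by $\al$-sequences in $\HH_s(B_n)$. By Lemma~\ref{l_locnorm} and \eqref{e_ess},
\[
\Lambda_s(p)=\lim_{m\to\infty}\lim_{N\to\infty}\|M_p\cph M_{\ell_\al}^mT_N\|^2_{\HH_s\to\HH_s}.
\]
The operator on the right does not depend on $s$.
By \eqref{e_norm}, $\|f\|_s^2$ is equivalent to $\sum(k+1)^{1-s}\|f_{[k]}\|_1^2$.
So interpolation of weighted $\ell^2$-spaces gives
$\Lambda_\beta(p)\le C\Lambda_1(p)^{1-\vartheta}\Lambda_{\beta'}(p)^\vartheta$, with $C$ independent of $p$.
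We have $\Lambda_1(p)\le C\max_{S_d}|p|^2$, and the proposition is already proved for $\beta'$. Thus,
\begin{equation}\label{e_interp}
\int_{S_d}|p|^2d\nu\le C\max_{S_d}|p|^{2(1-\vartheta)}\Big(\int_{S_d}|p|^2d\tau_{\beta'}\Big)^\vartheta .
\end{equation}
Given a finite set $E\subset S_d$, take $p=1-\sum_{\za\in E}\ell_\za^m$.
As $m\to\infty$, these polynomials tend pointwise on $S_d$ to the characteristic function of $S_d\setminus E$,
and $\limsup_m\max_{S_d}|p|\le2$. Hence, \eqref{e_interp} gives
\[
\nu(S_d\setminus E)\le C\tau_{\beta'}(S_d\setminus E)^\vartheta,
\]
with $C$ independent of $E$. The measure $\tau_{\beta'}$ is atomic, and it is finite by Lemma~\ref{l_anglow}.
So the right-hand side can be made arbitrarily small, and $\nu_c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_ang}]
The operator is bounded by Lemma~\ref{l_inv}.
By Lemma~\ref{l_anglow}, $\|\tau_\beta\|\le\|\cph\|_e^2$ for every $\al$.
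For the point $\al$ provided by Lemma~\ref{l_loc}, Proposition~\ref{p_atom} gives the reverse inequality.
\end{proof}

\begin{rem}\label{r_SA}
Consider $\ph(z)=(z_1+cz_2^2,0)$, $0<c<1/2$, and the operator $\cph$ on $H^2(B_2)$.
It annihilates the monomials divisible by $z_2$. The powers $\ph_1^k$ are mutually orthogonal, and
\[
\frac{\|\ph_1^k\|^2}{\|z_1^k\|^2}=\sum_{j=0}^k\binom{2j}jc^{2j}\frac{k!\,(k+1)!}{(k-j)!\,(k+j+1)!}
\to\frac1{\sqrt{1-4c^2}}\quad\text{as }k\to\infty .
\]
So $\cph$ is bounded and $\|\cph\|_e^2=(1-4c^2)^{-1/2}>1$.
On the other hand, $D(\za)$ is finite only at the points $\za=(\za_1,0)$, where $\ph(\za)=\za$ and $D(\za)=1$.
Thus, the formula of Theorem~\ref{t_ang} fails for this polynomial symbol.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E.~McCarthy, \emph{Complete Nevanlinna--Pick kernels},
J. Funct. Anal. \textbf{175} (2000), 111--124.

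\bibitem{AD} A.~B.~Aleksandrov and E.~Doubtsov, \emph{Clark measures on the complex sphere},
J. Funct. Anal. \textbf{278} (2020), 108314; numbering as in arXiv:1904.04308.

\bibitem{ARS} N.~Arcozzi, R.~Rochberg and E.~Sawyer, \emph{Carleson measures for the Drury--Arveson Hardy space
and other Besov--Sobolev spaces on complex balls}, Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem{Ar} N.~Aronszajn, \emph{Theory of reproducing kernels},
Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{Ck} J.~W.~Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space},
Ann. of Math. \textbf{42} (1941), 839--873.

\bibitem{Ca} M.~Calzi, \emph{Clark measures on bounded symmetric domains}, arXiv:2403.05429.

\bibitem{CH} N.~Chalmoukis and M.~Hartz, \emph{Potential theory and boundary behavior in the Drury--Arveson space},
arXiv:2410.07773.

\bibitem{CM} J.~A.~Cima and A.~L.~Matheson, \emph{Essential norms of composition operators and Aleksandrov measures},
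Pacific J. Math. \textbf{179} (1997), 59--64.

\bibitem{Co} C.~C.~Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory \textbf{9} (1983), 77--106.

\bibitem{Do} E.~Doubtsov, \emph{Composition operators between model and Hardy spaces}, arXiv:2604.04054.

\bibitem{DV} E.~Doubtsov and A.~V.~Vasin, \emph{Composition operators between de Branges--Rovnyak and Hardy spaces},
arXiv:2606.22965.

\bibitem{Ha} M.~Hartz, \emph{Henkin measures for the Drury--Arveson space}, arXiv:1701.07777.

\bibitem{JO} L.~Jiang and C.~Ouyang, \emph{Compact differences of composition operators on holomorphic function spaces
in the unit ball}, arXiv:1008.1675.

\bibitem{J07} M.~T.~Jury, \emph{Reproducing kernels, de Branges--Rovnyak spaces, and norms of weighted composition operators},
Proc. Amer. Math. Soc. \textbf{135} (2007), 3669--3675.

\bibitem{J08} M.~T.~Jury, \emph{Norms and spectral radii of linear fractional composition operators on the ball},
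J. Funct. Anal. \textbf{254} (2008), 2387--2400.

\bibitem{J14} M.~T.~Jury, \emph{Clark theory in the Drury--Arveson space},
J. Funct. Anal. \textbf{266} (2014), 3855--3893.

\bibitem{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I},
Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201.

\bibitem{Ru} W.~Rudin, \emph{Function theory in the unit ball of $\mathbb C^n$}, Springer, New York, 1980.

\bibitem{Sa} D.~Sarason, \emph{Composition operators as integral operators},
Analysis and partial differential equations, Dekker, New York, 1990, 545--565.

\bibitem{Sh} J.~H.~Shapiro, \emph{The essential norm of a composition operator},
Ann. of Math. \textbf{125} (1987), 375--404.

\bibitem{Zh} K.~Zhu, \emph{Compact composition operators on Bergman spaces of the unit ball},
Houston J. Math. \textbf{33} (2007), 273--283.

\end{thebibliography}

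\end{document}
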